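\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title[Cross-Sections of Perturbed Global Solutions]{Cross-Sections of Perturbed Global Solutions without Monotonicity Formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Eberle, Salib, Weiss and Shahgholian on the obstacle problem in $\R^n\setminus B_1$, $n\ge3$: if the blow-down is a quadratic polynomial vanishing only on the $x_n$-axis, then distant cross-sections of the coincidence set are $C^2$-close to ellipsoids. The proof uses neither a monotonicity formula nor the classification of global solutions. It rests on the sign of the Newtonian kernel along a line and on the removability of lines for bounded harmonic functions.
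\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Rescaling around moving centers is the usual way to see the shape of a thin coincidence set in the obstacle problem
\begin{equation}\label{eq:obstacle}
\Delta u=\chi_{\{u>0\}},\qquad u\ge0 .
\end{equation}
The method leaves two tasks. One must show that the limit inherits the asymptotics of $u$, although the scales involved are arbitrarily far apart. One must then identify the global solutions with these asymptotics.

Near singular points, this program is due to Eberle, Shahgholian and Weiss \cite{ESW}. They handle the first task with the Alt--Caffarelli--Friedman (ACF) functional \cite{ACF}, and the second with the classification of global solutions \cite{ESWduke,EFW}. Eberle, Salib, Weiss and Shahgholian \cite{ESWS} recently carried the program over to exterior domains. They prove an almost monotonicity formula at infinity, invoke the same classification, and compare two rescalings in three separate cases.

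Our aim is to reach their conclusion by elementary means. The only deep result we quote is the classical regularity of flat free boundaries.

\subsection{Results}
Throughout, $n\ge3$ and $p=p(x')$ is a homogeneous quadratic polynomial on $\R^{n-1}$ with $\Delta p=1$ and $p\ge c_p|x'|^2$, where $c_p>0$. The first task is settled by a growth estimate.

\begin{thm}\label{thm:growth}
There are $\theta\in(0,c_p)$, $\sigma\in(0,1)$ and $C$, depending only on $n$ and $c_p$, with the following property. Let $L\ge2$, $\delta\in[0,1]$, and let $v$ solve \eqref{eq:obstacle} in $B_L$ with $v(0)=0$. If
\[
\sup_{B_r}|v-p|\le\theta r^2\quad\text{for }1\le r\le L,\qquad \sup_{B_L}|v-p|\le\delta L^2,
\]
then
\[
\sup_{B_r}|v-p|\le C\big(r^{2-\sigma}+\delta^{1/2}r^2\big)\quad\text{for }1\le r\le L/2 .
\]
\end{thm}

From it we deduce the main theorem, \cite[Theorem 1.2]{ESWS}. The terms are explained in Definitions \ref{def:sol}, \ref{def:graph} and \ref{def:E}.

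\begin{thm}\label{thm:main}
Let $u$ be a perturbed global solution with blow-down $p$, let $E'$ be the ellipsoid of $p$, and put $\Sigma_t=\{x'\in\R^{n-1}:u(x',t)=0\}$. For each $\eps>0$ there is $R_\eps$ such that, whenever $|t|\ge R_\eps$ and $\Sigma_t$ has more than one point, $\p\Sigma_t$ is an $\eps$-$C^2$ normal graph over a homothetic copy of $\p E'$.
\end{thm}

In \cite{ESWS} the section is assumed to contain a regular free boundary point. We do not need this, and we describe the whole section, which is in particular connected. A one-point section has to be counted as the homothetic copy of ratio zero. The same reading is needed in \cite{ESWS}, whose proof divides by the diameter of the section, and positive diameter is an explicit hypothesis in \cite[Main Theorem (i)]{ESW}. We make no claim on whether one-point sections occur.

The proof uses one blow-up, taken at the largest scale where $u$ departs from $p$ by the fixed amount $\theta$. By Theorem \ref{thm:growth} the limit differs from $p$ by $O(|x|^{2-\sigma})$. Proposition \ref{prop:rigid} then shows that its coincidence set is a paraboloid or a cylinder. That statement is contained in the theorem of Eberle, Figalli and Weiss \cite{EFW}, but we prove it directly, so that no work is left to the classification.

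Several ideas are borrowed. The generalized Newtonian potential goes back to \cite{KM}. Using potentials to confine the coincidence set, and comparing with a matching paraboloid solution, are ideas of \cite{ESWduke,EFW}. Formula \eqref{eq:U} is a variant of the classical confocal formula for ellipsoids \cite{Kel}. The normalization in Lemma \ref{lem:unique} follows Simon's scaling method \cite{Sim}. The final dilation of the sections adapts the treatment of the tip of a paraboloid in \cite{ESW,ESWS}.

\subsection{Structure of the Paper}
Section \ref{sec:prelim} records standard facts and two computations. Theorem \ref{thm:growth} is proved in Section \ref{sec:growth}, and Theorem \ref{thm:main} in Section \ref{sec:main}. The appendix, which is independent of the rest, gives a short proof of the almost monotonicity formula \cite[Theorem 1.1]{ESWS} with a smaller error term.

\section{Preliminaries}\label{sec:prelim}

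\subsection{Notation}
We write $x=(x',x_n)$ and call $\{x'=0\}$ the \emph{axis}. Balls in $\R^{n-1}$ are denoted by $B_r'$. A \emph{solution} is a solution of \eqref{eq:obstacle}, and it is \emph{global} if it is defined in the whole space. We set $v_r(x)=r^{-2}v(rx)$ and $\langle v\rangle=\fint_{B_1}v$.

\subsection{Solutions to the perturbed problem}

\begin{definition}\label{def:sol}
A perturbed global solution with blow-down $p$ is a solution $u$ in $\R^n\setminus\overline{B_1}$ with $u_R\to p$ locally uniformly in $\R^n\setminus\{0\}$ as $R\to\infty$, that is, $u-p=o(|x|^2)$. Its values on $\p B_1$ play no role.
\end{definition}

Solutions are $C^1$, and their gradient vanishes on their zero set. A locally bounded sequence of solutions has a subsequence converging locally uniformly to a solution \cite{PSU}. If $v,\tilde v$ are solutions, then $\Delta(v-\tilde v)\ge0$ in $\{v>\tilde v\}$, so $|v-\tilde v|$ is subharmonic. The polynomial $p$ is itself a solution, and
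\begin{equation}\label{eq:basic}
\Delta(v-p)=-\chi_{\{v=0\}},\qquad c_p|x'|^2\le p-v\ \text{ on }\{v=0\}.
\end{equation}

We use the stability of regular free boundaries in the following form.

\begin{prop}\label{prop:stable}
Let $v_k$ be solutions in balls exhausting $\R^n$ that converge locally uniformly to $v$. Suppose $\{v=0\}=\{F\le0\}$, where $F$ is smooth and $\nabla F\ne0$ on $\{F=0\}$. Then for each $M$ there are $F_k\to F$ in $C^2(\overline{B_M})$ with $\{v_k=0\}\cap\overline{B_M}=\{F_k\le0\}$ for large $k$.
\end{prop}

\begin{proof}
The regularity theory of flat free boundaries \cite{Caf77,Caf80,KN} (see also \cite{PSU}) gives the following. Each point of $\{F=0\}$ has a neighborhood in which, in rotated coordinates and for large $k$, the zero sets of $v$ and $v_k$ are subgraphs $\{y_n\le g(y')\}$ and $\{y_n\le g_k(y')\}$, with $g_k\to g$ in $C^2$. In a smaller neighborhood take $F_k(y)=F(y',y_n-g_k(y')+g(y'))$. Near points where $F\neq0$ take $F_k=F$, which has the correct sign by uniform convergence and nondegeneracy \cite[Lemma 3.1]{PSU}. Glue these functions with a partition of unity.
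\end{proof}

\begin{definition}\label{def:graph}
Let $\nu$ be the outer unit normal of an ellipsoid $E'\subset\R^{n-1}$. An $\eps$-$C^2$ normal graph over a homothetic copy of $\p E'$ is a set $a+\lambda\{y+\psi(y)\nu(y):y\in\p E'\}$ with $a\in\R^{n-1}$, $\lambda>0$ and $\|\psi\|_{C^2(\p E')}\le\eps$.
\end{definition}

\subsection{Global solutions of the obstacle problem}

\begin{definition}\label{def:E}
The ellipsoid of $p$ is the ellipsoid $E'$, centered at $0$ and determined up to dilation \cite{DF}, which is the zero set of a global solution $v'$ in $\R^{n-1}$ with $v'_R\to p$ as $R\to\infty$.
\end{definition}

Rotate the variables $x'$ so that $E'=\{Q\le1\}$ with $Q(x')=\sum_{i<n}x_i^2/a_i$. For $(b,c)$ in the open set $\mathcal P=\{b\ne0\text{ or }c>0\}$, define
\begin{equation}\label{eq:U}
U_{b,c}(x)=\frac14\int_0^\infty\frac{\phi(x,s)_+}{D(s)}\,ds,\qquad
\phi(x,s)=\sum_{i<n}\frac{x_i^2}{a_i+s}-bx_n-c-\frac{b^2s}4,
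\end{equation}
where $D(s)=\prod_{i<n}(1+s/a_i)^{1/2}$. The function $\phi$ is nonincreasing in $s$, and is negative for large $s$ locally uniformly in $(b,c,x)$. Hence $U_{b,c}(x)$ is continuous in $(b,c,x)$. It is even in $x'$, and $(U_{b,c})_r=U_{b/r,\,c/r^2}$.

\begin{lem}\label{lem:U}
$U_{b,c}$ is a global solution with zero set $\{Q(x')\le bx_n+c\}$. Moreover $U_{b,c}-p=O(|x|\log|x|)$ at infinity, and $U_{0,c}\uparrow p$ as $c\downarrow0$.
\end{lem}

\begin{proof}
The zero set is $\{\phi(\cdot,0)\le0\}$, as stated. Outside it $\phi(x,\cdot)$ has a unique root $s_*(x)>0$; inside it put $s_*=0$. Then $U=U_{b,c}$ is $C^1$, and
\begin{equation}\label{eq:gradU}
\nabla U=\frac14\int_0^{s_*}\frac{\nabla\phi}{D}\,ds .
\end{equation}
Differentiating $\phi$ gives $|\nabla\phi|^2=-4\p_s\phi$ and $\Delta\phi=4D'/D$. In $\{U>0\}$ the first identity yields $\nabla\phi\cdot\nabla s_*=4$ at $s=s_*$, so
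\[
\Delta U=\int_0^{s_*}\frac{D'}{D^2}\,ds+\frac1{D(s_*)}=1 .
\]
As $\nabla U$ vanishes on the smooth boundary of the zero set, $U$ is a solution.

Let $\phi_0=\sum_{i<n} x_i^2/(a_i+s)$, $p_0=\frac14\int_0^\infty\phi_0/D\,ds$ and $R=1+|x|$. Choose $C_1=C_1(b,c)$ so that $\phi\le\phi_0$ for $s\ge C_1R$. Then $|\phi_+-\phi_0|$ is at most $R^2/s$ for $s\ge C_1R$, and at most $CR$ for $s\le C_1R$. Since $n\ge3$, we have $1/D\le C/(1+s)$, and therefore $|U-p_0|\le CR\log(2R)$. Also $U_{0,c}\uparrow p_0$ by monotone convergence.

Finally, $U_{0,1}$ and $v'$ are global solutions in $\R^{n-1}$ with the same zero set $E'$. Their difference is harmonic and vanishes on $E'$, so they coincide. Comparing blow-downs gives $p_0=p$.
\end{proof}

\subsection{Newtonian kernel}
Let $\Gamma(x)=\alpha_n|x|^{2-n}$ be the fundamental solution of $-\Delta$, and set
\[
G(x,y)=\Gamma(x-y)-\Gamma(y)+x\cdot\nabla\Gamma(y).
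\]

\begin{lem}\label{lem:kernel}
There are $\tau\in(0,1)$ and $c_0,C>0$, depending only on $n$, such that:
\begin{enumerate}
\item[(i)] $G(x,y)\ge-C|x||y|^{1-n}$ if $|y|\le|x|$;
\item[(ii)] $G(x,y)\ge c_0|x|^2|y|^{-n}$ if $|y|\ge|x|$, $|x'|\le\tau|x|$ and $|y'|\le\tau|y|$;
\item[(iii)] $\fint_{B_r}|G(x,y)|\,dx\le Cr^2|y|^{-n}\min\{1,|y|/r\}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), discard the positive term $\Gamma(x-y)$. For (iii), use Taylor's formula if $|y|\ge2r$; otherwise the average of each of the three terms is at most $Cr|y|^{1-n}$ in absolute value.

For (ii), let $t=|x|/|y|$ and let $\mu$ be the cosine of the angle between $x$ and $y$. Then $G=\alpha_n|x|^2|y|^{-n}g(t,\mu)$, where
\[
g(t,\mu)=t^{-2}\big[(1-2t\mu+t^2)^{(2-n)/2}-1-(n-2)t\mu\big]
\]
extends to a continuous map $[0,1]\times[-1,1]\to(-\infty,+\infty]$. It is positive for $\mu=\pm1$, because $s\mapsto(1-s)^{2-n}$ has positive second derivative. By compactness it has a positive lower bound for $|\mu|$ near $1$, and our hypotheses give $|\mu|\ge1-2\tau^2$.
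\end{proof}

\section{Subquadratic growth at large scales}\label{sec:growth}

Mass lying farther out along the axis raises the potential. At a contact point this has to be compensated by mass lying farther in, and the resulting inequality forces a power decay.

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Take $\theta=c_p\tau^2$, and put $H=v-p$ and $K=\{v=0\}\cap B_L$. By \eqref{eq:basic},
\[
K\setminus B_1\subset\{|x'|\le\tau|x|\},\qquad |K|\le C\delta^{(n-1)/2}L^n .
\]
Thus $N=\Gamma*\chi_K$ satisfies $0\le N\le C|K|^{2/n}\le C\delta^{1/2}L^2$. The function $H-N$ is harmonic in $B_L$ and bounded by $C\delta^{1/2}L^2$, so it differs from its first-order Taylor polynomial at $0$ by at most $C\delta^{1/2}|x|^2$. Since $H(0)=0$ and $\nabla H(0)=0$, this says
\begin{equation}\label{eq:rep}
\Big|H(x)-\int_KG(x,y)\,dy\Big|\le C\delta^{1/2}|x|^2\qquad\text{in }B_L .
\end{equation}

For $1\le r\le L$ let
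\[
I(r)=\frac1r\int_{K\cap B_r}|y|^{1-n}dy,\qquad J(r)=\int_{K\setminus B_r}|y|^{-n}dy .
\]
We claim that
\begin{equation}\label{eq:key}
J(r)\le C\big(I(r)+\delta^{1/2}\big).
\end{equation}
This is clear if $K\setminus B_r$ is empty. Otherwise let $x$ be a point of $K\setminus B_r$ nearest to the origin, and $\rho=|x|$. By \eqref{eq:rep} and Lemma \ref{lem:kernel}(i),(ii),
\[
0\ge H(x)\ge\rho^2\big(c_0J(\rho)-CI(\rho)-C\delta^{1/2}\big).
\]
As $K$ does not meet $B_\rho\setminus B_r$, we have $J(\rho)=J(r)$ and $I(\rho)\le I(r)$. This proves \eqref{eq:key}.

The sum $W=I+J=\int_K|y|^{-n}\min\{1,|y|/r\}\,dy$ is Lipschitz in $r$, and $rW'=-I$. By \eqref{eq:key} there is $\sigma\in(0,1)$ with $\sigma W\le I+\delta^{1/2}$. Hence $W(1)\le C$ and $rW'\le-\sigma W+\delta^{1/2}$, which integrates to
\[
W(r)\le C\big(r^{-\sigma}+\delta^{1/2}\big).
\]
The subharmonicity of $|H|$, \eqref{eq:rep} and Lemma \ref{lem:kernel}(iii) now give
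\[
\sup_{B_r}|H|\le2^n\fint_{B_{2r}}|H|\le Cr^2\big(W(2r)+\delta^{1/2}\big)\le C\big(r^{2-\sigma}+\delta^{1/2}r^2\big).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first show that global solutions with thin zero sets are determined by $n+1$ averages. Let $T_\kappa=\{|x'|\le\kappa(1+|x|)\}$.

\begin{lem}\label{lem:unique}
For each $\gamma\in(1,2)$ there is $\kappa\in(0,\frac12)$ such that two global solutions $v,\tilde v$ coincide whenever their zero sets lie in $T_\kappa$ and
\[
v-\tilde v=o(|x|^\gamma),\qquad\langle v\rangle=\langle\tilde v\rangle,\qquad\langle\nabla v\rangle=\langle\nabla\tilde v\rangle .
\]
\end{lem}

\begin{proof}
Otherwise there are $\kappa_k\to0$ and corresponding differences $d_k\not\equiv0$. Let $\rho_k$ maximize $\rho^{-\gamma}\sup_{B_\rho}|d_k|$ over $\rho\ge1$, and set $Z_k(x)=d_k(\rho_kx)/\sup_{B_{\rho_k}}|d_k|$. Then $Z_k$ is harmonic outside $T_{\kappa_k}$, $|Z_k|$ is subharmonic, and
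\begin{equation}\label{eq:Z}
\sup_{B_1}|Z_k|=1,\qquad\sup_{B_s}|Z_k|\le s^\gamma\quad\text{for }s\ge1/\rho_k .
\end{equation}
A subsequence converges locally uniformly off the axis to a harmonic function $Z$, which is bounded on bounded sets. Since $n\ge3$, the axis is a polar set, so $Z$ extends harmonically to $\R^n$. By \eqref{eq:Z} and Liouville's theorem $Z$ is affine. It is not zero, because $|B_1|\le\int_{B_2}|Z_k|\to\int_{B_2}|Z|$.

We may assume $\rho_k\to\rho\in[1,\infty]$. If $\rho=\infty$, then \eqref{eq:Z} gives $|Z|\le|x|^\gamma$, so $Z\equiv0$. If $\rho<\infty$, the identities $\int_{B_1}d_k=0$ and $\int_{\p B_1}d_k\,x=0$ pass to $Z(\cdot/\rho)$ by bounded convergence, and again $Z\equiv0$. This is a contradiction.
\end{proof}

It remains to match these averages with one of the explicit solutions.

\begin{prop}\label{prop:rigid}
Let $v\not\equiv p$ be a global solution with $v(0)=0$ and $v-p=o(|x|^\gamma)$ for some $\gamma\in(1,2)$. Then $v(x)=U_{b,c}(x'-z,x_n)$ for some $(b,c)\in\mathcal P$ and $z\in\R^{n-1}$.
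\end{prop}

\begin{proof}
Let $\kappa$ be given by Lemma \ref{lem:unique}. Fix $\eta>0$ so small that $\{U_{b,c}=0\}\subset T_\kappa$ whenever $|b|\le\eta$ and $c\le\eta$. For these parameters $U_{b,c}>0$ on the nonempty open set $B_1\setminus T_\kappa$.

\medskip\noindent\emph{Step 1: centering.}
The set $\{v=0\}$ has positive measure, since otherwise Liouville's theorem and $v(0)=|\nabla v(0)|=0$ would give $v\equiv p$. By \eqref{eq:basic} and the mean value inequality, $\langle v_r\rangle<\langle p\rangle$ for large $r$. For the same reason $\langle U_{b,\eta}\rangle<\langle p\rangle$ for every $b$.

As $r\to\infty$, the function $z\mapsto\langle v_r(\cdot+(z,0))\rangle$ converges to $p(z)+\langle p\rangle$ uniformly on $\{|z|\le1\}$. Hence it attains its minimum over this ball at a point $z_r\to0$. The solutions $V=v_r(\cdot+(z_r,0))$ tend to $p$ locally uniformly. For large $r$ they satisfy
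\begin{equation}\label{eq:V}
\langle\nabla_{x'}V\rangle=0,\qquad\max_{|b|\le\eta}\langle U_{b,\eta}\rangle<\langle V\rangle<\langle p\rangle,\qquad\{V=0\}\subset T_\kappa ,
\end{equation}
where the inclusion holds because $|x'|=o(|x|)$ on $\{v=0\}$, by \eqref{eq:basic}.

\medskip\noindent\emph{Step 2: choice of $c$.}
For $|b|\le\eta$, the average $\langle U_{b,c}\rangle$ is strictly decreasing in $c\le\eta$. If $b\ne0$ it tends to $+\infty$ as $c\to-\infty$, and if $b=0$ it tends to $\langle p\rangle$ as $c\downarrow0$. By \eqref{eq:V} there is a unique $c(b)<\eta$ with $(b,c(b))\in\mathcal P$ and $\langle U_{b,c(b)}\rangle=\langle V\rangle$. Continuity and strict monotonicity of the average show that $c(b)$ is continuous in $b$.

\medskip\noindent\emph{Step 3: choice of $b$.}
The function $\ell(b,c)=\langle\p_nU_{b,c}\rangle=|B_1|^{-1}\int_{\p B_1}U_{b,c}\,x_n$ is continuous on $\mathcal P$. By \eqref{eq:gradU}, $\p_nU_{b,c}=-\frac b4\int_0^{s_*}ds/D$, and $s_*$ is nonincreasing in $c$. Therefore
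\[
\ell(\eta,c(\eta))\le\ell(\eta,\eta)<0<\ell(-\eta,\eta)\le\ell(-\eta,c(-\eta)).
\]
The numbers $\ell(\pm\eta,\eta)$ do not depend on $r$, while $\langle\p_nV\rangle\to0$. So for large $r$ the intermediate value theorem gives $b$ with $\ell(b,c(b))=\langle\p_nV\rangle$.

Put $U=U_{b,c(b)}$. Since $U$ is even in $x'$, we also have $\langle\nabla_{x'}U\rangle=0$. By Lemma \ref{lem:U}, $V-U=o(|x|^\gamma)$. Lemma \ref{lem:unique} yields $V=U$, and undoing the translation and the rescaling finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the conclusion fails, for a fixed $\eps$, at heights $|t_k|\to\infty$ where $\Sigma_{t_k}$ has at least two points. Choose $x^k\in\Sigma_{t_k}\times\{t_k\}$, and set $u_k=u(x^k+\cdot)$ and $L_k=|t_k|/2$. For large $k$, $u_k$ is a solution in $B_{L_k}$. From $u-p=o(|x|^2)$ and \eqref{eq:basic} we get $\sup_{\Sigma_{t_k}}|x'|=o(L_k)$, and hence
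\[
\delta_k:=L_k^{-2}\sup_{B_{L_k}}|u_k-p|\to0 .
\]

\noindent\emph{Step 1: the blow-up.}
Let $r_k$ be the largest $r\in(0,L_k]$ with $\sup_{B_r}|u_k-p|\ge\theta r^2$. If $(y',0)\neq0$ is a zero of $u_k$, then $|u_k-p|\ge c_p|y'|^2$ at that point, so $r=|y'|$ satisfies this inequality. Thus $r_k$ exists, and the whole rescaled section
\[
S_k=r_k^{-1}\big(\Sigma_{t_k}-(x^k)'\big)
\]
lies in $\overline{B_1'}$. Moreover $\theta r_k^2\le\delta_kL_k^2$, so $L_k/r_k\to\infty$.

The solutions $v_k=(u_k)_{r_k}$ satisfy $\sup_{B_1}|v_k-p|=\theta$, as well as the hypotheses of Theorem \ref{thm:growth} with $L=L_k/r_k$ and $\delta=\delta_k$. A subsequence therefore converges to a global solution $v\not\equiv p$ with $v(0)=0$ and $v-p=O(|x|^{2-\sigma})$. By Proposition \ref{prop:rigid} with $\gamma=2-\sigma/2$,
\[
\{v=0\}=\{F\le0\},\qquad F(x)=Q(x'-z)-bx_n-c,\qquad (b,c)\in\mathcal P .
\]
Here $\nabla F\ne0$ on $\{F=0\}$, and $c\ge0$ because $v(0)=0$.

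\medskip\noindent\emph{Step 2: the sections.}
Fix $M>1$ with $z+2\sqrt c\,E'\subset B_M'$. By Proposition \ref{prop:stable}, $S_k=\{f_k\le0\}$, where $f_k=F_k(\cdot,0)$ converges to $Q(\cdot-z)-c$ in $C^2(\overline{B_M'})$. For large $k$ the function $f_k$ is strictly convex and has an interior minimum point $z_k\to z$. Since $S_k$ has at least two points, $f_k(z_k)=-\lambda_k^2$ with $\lambda_k>0$, and $\lambda_k\to\sqrt c$. Define
\[
Q_k(y)=1+\lambda_k^{-2}f_k(z_k+\lambda_ky),\qquad y\in2E' .
\]
Then $Q_k(0)=0$, $\nabla Q_k(0)=0$, and $D^2Q_k(y)=D^2f_k(z_k+\lambda_ky)$ converges uniformly to the constant matrix $D^2Q$. Hence $Q_k\to Q$ in $C^2(2E')$, whether or not $c=0$. In particular $Q_k>1$ on $\p(2E')$, so by convexity
\[
\p S_k=z_k+\lambda_k\{Q_k=1\}.
\]
By the implicit function theorem, $\{Q_k=1\}$ is the normal graph over $\p E'=\{Q=1\}$ of a function $\psi_k\to0$ in $C^2(\p E')$. This contradicts the choice of $t_k$.
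\end{proof}

\appendix
\section{Almost monotonicity of the ACF functional}

For $x_0\in\R^n$ put $\omega(x)=|x-x_0|^{2-n}$, and let
\[
\mathcal E(g,r)=\int_{B_r(x_0)}|\nabla g|^2\omega,\qquad\Phi(g,x_0,r)=r^{-4}\mathcal E(g_+,r)\,\mathcal E(g_-,r).
\]
The ACF theorem \cite{ACF}, in the form \cite[Theorem 2.4]{PSU}, says that $r^{-4}\mathcal E(g_1,r)\mathcal E(g_2,r)$ is nondecreasing whenever $g_1,g_2\ge0$ are continuous and subharmonic with $g_1g_2=0$. The next result contains \cite[Theorem 1.1]{ESWS}. We keep the truncated Caccioppoli estimate of that paper, and subtract a fixed potential instead of solving an auxiliary obstacle problem.

\begin{thm}
Let $n\ge2$, and let $w\ge0$ have bounded Hessian in $\R^n$ and solve \eqref{eq:obstacle} outside $B_4$. Let $g=(w(\cdot+he)-w)/h$ with $|e|=1$ and $0<h<1$. Then for all $x_0$ and $1<r<R$,
\[
\Phi(g,x_0,r)\le\Phi(g,x_0,R)+CM/r,
\]
where $C=C(n,h,\|D^2w\|_{L^\infty})$, $M=1$ if $n\ge3$, and $M=\log(4R)$ if $n=2$.
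\end{thm}

\begin{proof}
We have $|\nabla g|\le C$ and $|\Delta g|\le m$ for a constant $m\le C$, and $g\Delta g\ge0$ outside $B_5$. Let $\varphi$ be the Newtonian potential of $m\chi_{B_5}$ (logarithmic if $n=2$), minus its infimum over $B_{2R}(x_0)$. Then $|\nabla\varphi|\le C/(1+|x|)$, and $0\le\varphi\le C_1M$ in $B_{2R}(x_0)$. In this ball $g_1=(g-\varphi)_+$ and $g_2=(-g-\varphi)_+$ are subharmonic, and $g_1g_2=0$.

Let $1\le\rho\le R$. Take a standard cut-off $\zeta$ equal to $1$ in $B_\rho(x_0)$ and supported in $B_{2\rho}(x_0)$, and put $T=\min\{g_+,C_1M\}$. Integration by parts gives
\[
\int_{\{0<g\le C_1M\}}|\nabla g|^2\zeta\omega=-\int T\zeta\omega\,\Delta g-\int T\,\nabla g\cdot\nabla(\zeta\omega)
\le CM\Big(\int_{B_5}\omega+\int|\nabla(\zeta\omega)|\Big)\le CM\rho .
\]
Almost everywhere in $B_{2R}(x_0)$ we have
\[
\big||\nabla g_1|^2-|\nabla g_+|^2\big|\le|\nabla g|^2\chi_{\{0<g\le\varphi\}}+C|\nabla\varphi|,\qquad
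|\nabla\varphi|\,\omega\le C\big(|x|^{1-n}+|x-x_0|^{1-n}\big).
\]
Hence $|\mathcal E(g_1,\rho)-\mathcal E(g_+,\rho)|\le CM\rho$, and the same holds for $g_2$ and $g_-$. All four energies are at most $C\rho^2$. So $\Phi(g,x_0,\rho)$ lies within $CM/\rho$ of the nondecreasing function $\rho^{-4}\mathcal E(g_1,\rho)\mathcal E(g_2,\rho)$. Apply this with $\rho=r$ and $\rho=R$.
\end{proof}

\end{document}
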